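\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\diver}{\nabla\!\cdot}
\newcommand{\BUC}{\mathrm{BUC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title[A short proof of regularity for chemotaxis--Stokes]
{A Short Proof of Global Regularity for the Chemotaxis--Stokes
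System with Signal Consumption in $\mathbb R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shi, Wang and Yang recently proved that the chemotaxis--Stokes system
with signal consumption has global classical solutions in $\R^3$ for
large data. We give a short, self-contained proof of their theorem,
which does not need their moment assumption on the initial density.

The argument has three parts. First, a modification of the usual
entropy density satisfies a pointwise inequality whose dissipation
contains $cn^2$. Second, we integrate this inequality against a
backward self-similar exponential weight. The entropy flux is then
controlled by a heat-kernel average of the consumption term, and
Gronwall's inequality gives a subcritical Morrey estimate. Third, this
estimate turns the Duhamel formulas into linear inequalities. No
$\eps$-regularity theorem, compactness argument, iteration over scales
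or pressure estimate is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The chemotaxis--Stokes model}
Tuval et al.\ \cite{Tuval} modeled bacteria that swim toward oxygen,
consume it, and move the surrounding fluid by their weight. For a slow
flow in the whole space, their model reads
\begin{equation}\label{eq:system}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\diver(n\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nc,\\
u_t-\Delta u+\nabla P=nF,\qquad \diver u=0,
\end{cases}
\qquad x\in\R^3,\ t>0.
\end{equation}
The unknowns are the cell density $n$, the signal concentration $c$,
the velocity $u$ and the pressure $P$. The force $F=\nabla\Phi$ is given.

\subsection{Weak solutions and small-data regularity}
Duan--Lorz--Markowich \cite{DLM} obtained global classical solutions
near constant states in $\R^3$ for the Navier--Stokes coupling. In
bounded convex domains, Winkler \cite{Winkler2012} constructed
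large-data solutions that are classical in two dimensions and, for
the Stokes coupling, weak in three. Weak solutions in $\R^3$ for the
Navier--Stokes coupling are due to Kang--Lee--Winkler \cite{KLW}.
Without the fluid, Tao--Winkler \cite{TW} constructed
three-dimensional weak solutions that become smooth after some time.
When the initial signal is small in $L^\infty$, global classical
solutions were obtained by Tao \cite{Tao} without the fluid and by
Chae--Kang--Lee \cite{CKL} for \eqref{eq:system}.

\subsection{Large-data regularity and the main results}
Whether large three-dimensional solutions can blow up was a
long-standing question; see \cite{Winkler2017,JWZ,LW}.
Shi--Wang--Yang \cite{SWY} showed that for \eqref{eq:system} they
cannot. Their proof assigns a terminal value to the signal at each
point, using Gaussian bounds for a parabolic operator with critical
drift. It treats positive terminal values by compactness and zero
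terminal values by a weighted $L^p$ estimate, and it concludes with an
$\eps$-regularity theorem proved by induction over scales. In
\cite{SWY2} they carried this scheme over to the fluid-free system in
bounded domains of any dimension. We know of no other proof of either
result. Our purpose is to prove the theorem of \cite{SWY} by a direct
a priori estimate.

For some $\beta\in(0,1)$, let the data satisfy
\begin{equation}\label{eq:data}
\begin{gathered}
0\le n_0,c_0\in C_b^{2+\beta}(\R^3),\qquad
M:=\int_{\R^3}n_0<\infty,\qquad \nabla\sqrt{c_0}\in L^2(\R^3),\\
u_0\in H^4(\R^3;\R^3),\qquad \diver u_0=0,\qquad
F=\nabla\Phi\in W^{3,\infty}(\R^3;\R^3),
\end{gathered}
\end{equation}
and put $A=\|c_0\|_\infty$. We work in the solution class of
\cite{SWY}. Denote the Leray projection by $\PP$, and let
\[
X=(L^1\cap\BUC)\times\BUC^1\times(L^2\cap\BUC)_\sigma
\]
carry the norm
$\|n\|_1+\|n\|_\infty+\|c\|_{W^{1,\infty}}+\|u\|_2+\|u\|_\infty$.
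Here $\BUC$ stands for bounded and uniformly continuous,
$\BUC^1=\{c\in\BUC:\nabla c\in\BUC\}$, and the subscript $\sigma$
indicates solenoidal fields.

\begin{Def}\label{def:mild}
A \emph{bounded mild solution} of \eqref{eq:system} on $[0,T)$ is a
triple $(n,c,u)\in C([0,T);X)$ such that, for $0\le t<T$,
\begin{equation}\label{eq:mild}
\begin{aligned}
n(t)&=e^{t\Delta}n_0-\int_0^t\diver e^{(t-s)\Delta}[n(\nabla c+u)](s)\dd s,\\
c(t)&=e^{t\Delta}c_0-\int_0^te^{(t-s)\Delta}[nc+u\cdot\nabla c](s)\dd s,\\
u(t)&=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}\PP(nF)(s)\dd s.
\end{aligned}
\end{equation}
Its pressure is given by $\nabla P=(I-\PP)(nF)$.
\end{Def}

\begin{Thm}\label{thm:main}
Assume \eqref{eq:data}. Then \eqref{eq:system} has exactly one bounded
mild solution on $[0,\infty)$, and this solution is classical. It
satisfies
\begin{equation}\label{eq:mass}
n(t)\ge0,\qquad 0\le c(t)\le A,\qquad \int_{\R^3}n(t)=M
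\end{equation}
for all $t\ge0$, and for each $T<\infty$,
\begin{equation}\label{eq:bound}
\sup_{0\le t\le T}\bigl(\|n(t)\|_\infty+\|c(t)\|_{W^{1,\infty}}
+\|u(t)\|_2+\|u(t)\|_\infty\bigr)<\infty.
\end{equation}
\end{Thm}

\begin{Rem}
This is the main theorem of \cite{SWY}, with the hypothesis
$\int|x|^2n_0<\infty$ removed. The choice $F=0$, $u_0=0$ gives the
fluid-free system. As in \cite{SWY}, no bound uniform in $T$ is claimed.
\end{Rem}

We deduce Theorem~\ref{thm:main} from an estimate for local averages.
Let $T_{\max}$ be the lifespan of the local solution
(Lemma~\ref{lem:local}), and set
\[
W_\sigma(x)=\sigma^{-3/2}e^{-|x|/\sqrt\sigma},\qquad \sigma>0.
\]

\begin{Thm}\label{thm:morrey}
Assume \eqref{eq:data}. Let $T<\infty$ and $0<T'<\min\{T,T_{\max}\}$,
and put $K=1+\sup_{0\le t\le T'}\|\nabla u(t)\|_2$. Then, for
$0\le t\le T'$ and $0<\sigma\le T$,
\begin{equation}\label{eq:morrey}
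\|W_\sigma*n(t)\|_\infty\le CK^2\sigma^{-7/8},\qquad
\bigl\|W_\sigma*|\nabla c(t)|\bigr\|_\infty\le CK\sigma^{-3/8},
\end{equation}
where $C$ depends only on $n_0,c_0,u_0,F$ and $T$.
\end{Thm}

\begin{Rem}
The scale-invariant rates in \eqref{eq:morrey} would be $\sigma^{-1}$
and $\sigma^{-1/2}$. Both estimates gain a factor $\sigma^{1/8}$,
which is why no smallness is needed to pass from them to boundedness.
\end{Rem}

\subsection{Main ideas of the proof}
There are three ingredients.

\step{(1) A modified entropy density.}
For small $\eps,\delta>0$ and a reference density $k>0$, we use
\[
\HH=(n+k)\log\Bigl(1+\frac nk\Bigr)-n
+\frac{|\nabla c|^2}{2(\delta+c-\eps c^2)}+\eps nc .
\]
The last term contributes the dissipation $\eps cn^2$. The strict
concavity of the denominator absorbs the fluid strain pointwise. With
$k=1$, integration over $\R^3$ gives $u\in L^2_tL^\infty_x$.

\step{(2) A monotonicity formula.}
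Let $\tau$ be the time remaining until a chosen instant, and take
\[
k=\frac\eps\tau,\qquad
E(t)=\tau^{-3/4}\int\HH\,e^{-|x-x_0|/\sqrt\tau}\dd x.
\]
The weight is a strict supersolution of the backward heat equation.
The main error from localization is $\tau^{-1}cn\log^2(1+n/k)$, and
the key point is that it carries the factor $c$. Where $\tau n$ is
large, it is absorbed by $\eps cn^2$. Elsewhere it acts as a potential
bounded by both $Cnc$ and $C/\tau$. By Sobolev's inequality, such a
potential makes $E$ grow at a rate of at most $C\int nc\,\Gamma$, where
$\Gamma$ is the backward heat kernel. Up to a drift term,
$\int nc\,\Gamma$ is the rate of decrease of the bounded quantity
$q=\int c\,\Gamma$. We obtain
\begin{equation}\label{eq:monotone}
\ddt\bigl(e^{C_1q}E\bigr)\le
C\bigl(1+\|u\|_\infty^2\bigr)e^{C_1q}E+CK^2\tau^{-3/4},
\end{equation}
and \eqref{eq:morrey} follows.

\step{(3) Linear estimates.}
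Inserting \eqref{eq:morrey} into \eqref{eq:mild}, we bound first $K$,
then $\|n\|_\infty$, and then the remaining norms.

\smallskip
Several of these devices have earlier sources. The cancellation between
the density entropy and the Fisher information of the signal, and the
quartic term produced by a concave denominator, come from
\cite{DLM,Winkler2012}. Local forms of the entropy inequality appear in
Chen--Li--Wang \cite{CLW} and in \cite{SWY,SWY2}; the last of these
allows a constant reference density. The term $nc$ is a relative of the
weighted densities $n^p\varphi(c)$ of Tao \cite{Tao}. Testing a local
energy inequality with a backward self-similar weight follows
Caffarelli--Kohn--Nirenberg \cite{CKN} and Struwe \cite{Struwe}. The
idea of exploiting the bounded heat potential of $nc$ is taken from
\cite{SWY}, as is the setting of the local theory. Our contribution is
to combine these into the linear inequality \eqref{eq:monotone}.

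Section~\ref{sec:energy} contains the entropy inequality and the
velocity estimate. Theorem~\ref{thm:morrey} is proved in
Section~\ref{sec:morrey} and Theorem~\ref{thm:main} in
Section~\ref{sec:main}. Appendix~\ref{app} supplies the routine local
theory. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, and
integrals with no indicated domain are taken over $\R^3$.

\section{Local theory and entropy estimates}\label{sec:energy}

\subsection{Local solutions and continuation}

\begin{Lem}\label{lem:local}
Assume \eqref{eq:data}. There is a unique bounded mild solution on a
maximal interval $[0,T_{\max})$, and its $X$ norm is unbounded if
$T_{\max}<\infty$. It is classical for $t>0$, satisfies
\eqref{eq:mass}, and has $u\in C([0,T_{\max});H^1)$. If $v$ is any of
$n,c,\nabla c,u$, then $v_t,\nabla v,\nabla^2v$ are bounded and
continuous on $I\times\R^3$ for each compact $I\subset(0,T_{\max})$.
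\end{Lem}

See Appendix~\ref{app} for the proof. From now on we fix $T<\infty$
and $0<T'<\min\{T,T_{\max}\}$. Constants $C$ may depend on
$n_0,c_0,u_0,F$ and $T$, but \emph{not on $T'$}. Put
\begin{equation}\label{eq:parameters}
B=A+1,\qquad \eps=\frac1{200B^2},\qquad
\delta=\frac{\eps}{1+\sup_{0\le t\le T'}\|n(t)\|_\infty}.
\end{equation}
The number $\delta$ serves only to avoid division by zero, and no
constant $C$ depends on it.

\subsection{A pointwise entropy inequality}
Let $k=k(t)$ be a positive nondecreasing $C^1$ function on an interval
$[0,t_1]\subset[0,T']$. Define
\begin{gather*}
\ell=\log\Bigl(1+\frac nk\Bigr),\qquad h=(n+k)\ell-n,\qquad
f=\sqrt{n+k}-\sqrt k,\\
g=\delta+c-\eps c^2,\qquad w=\frac{|\nabla c|^2}{2g},\qquad
\HH=h+w+\eps nc,\qquad J=n(\ell+\eps c)\nabla c.
\end{gather*}
Then $\max\{\delta,c/2\}\le g\le c+\delta\le B$, and
\begin{equation}\label{eq:elementary}
n=f^2+2\sqrt k\,f,\qquad k\ell^2\le4f^2,\qquad
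f^2\le h\le\frac{n^2}{2k},\qquad n\ell\le2h.
\end{equation}
The second relation follows from $f=\sqrt k\,(e^{\ell/2}-1)$. For the
last two, note that $f=h=\ell=0$ at $n=0$, that
$\partial_n(f^2)=1-e^{-\ell/2}\le\ell=\partial_nh\le n/k$, and that
$\ell$ is concave in $n$.

Taylor's formula gives
$0\le c_0(x)+\nabla c_0(x)\cdot y+\frac12\|\nabla^2c_0\|_\infty|y|^2$
for all $y$, so $|\nabla c_0|^2\le2\|\nabla^2c_0\|_\infty c_0$. Hence
$w(0)=0$ where $c_0=0$, and elsewhere
$w(0)\le|\nabla c_0|^2/c_0=4|\nabla\sqrt{c_0}|^2\le C$. With
\eqref{eq:data} and \eqref{eq:elementary}, this yields
\begin{equation}\label{eq:initial}
\|\HH(0)\|_1+\|\HH(0)\|_\infty\le C\bigl(1+k(0)^{-1}\bigr).
\end{equation}

\begin{Lem}\label{lem:pointwise}
Let $L=\partial_t+u\cdot\nabla-\Delta$. On $(0,t_1]\times\R^3$,
\begin{equation}\label{eq:pointwise}
L\HH+\diver J+2|\nabla f|^2+\tfrac12nw+\eps cn^2
\le4Bk\,\HH+\eps^{-1}|\nabla u|^2.
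\end{equation}
\end{Lem}

\begin{proof}
We use $Ln=-\diver(n\nabla c)$, $Lc=-nc$ and the chain rule
\[
L\Psi(v)=D\Psi(v)\,Lv-\sum_{i=1}^3D^2\Psi(v)[\partial_iv,\partial_iv].
\]

\step{Step 1: The three terms of $\HH$.}
Since $\partial_kh=\ell-n/k\le0$ and $k'\ge0$,
\begin{equation}\label{eq:Lh}
Lh\le-\diver(n\ell\nabla c)+\frac n{n+k}\nabla n\cdot\nabla c
-\frac{|\nabla n|^2}{n+k}.
\end{equation}
Next,
\[
L\partial_ic=-\partial_i(nc)-\partial_iu\cdot\nabla c,\qquad
Lg=-n(c-2\eps c^2)+2\eps|\nabla c|^2\ge-ng+4\eps gw.
\]
The function $(\xi,g)\mapsto|\xi|^2/(2g)$ is convex on
$\R^3\times(0,\infty)$. Therefore
\begin{equation}\label{eq:Lw}
\begin{aligned}
Lw&\le\frac{\nabla c}g\cdot L\nabla c-\frac wgLg
\le-\frac cg\nabla n\cdot\nabla c-nw+2|\nabla u|w-4\eps w^2\\
&\le-\frac cg\nabla n\cdot\nabla c-nw+\eps^{-1}|\nabla u|^2.
\end{aligned}
\end{equation}
Finally, the product rule gives
\begin{equation}\label{eq:Lnc}
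L(nc)=-\diver(nc\nabla c)+2g\,nw-cn^2-2\nabla n\cdot\nabla c.
\end{equation}

\step{Step 2: The mixed term.}
Add \eqref{eq:Lh}, \eqref{eq:Lw} and $\eps$ times \eqref{eq:Lnc}. As
$2\eps g\le1/4$, we get
\[
L\HH+\diver J+\frac{|\nabla n|^2}{n+k}+\tfrac34nw+\eps cn^2
\le\theta\,\nabla n\cdot\nabla c+\eps^{-1}|\nabla u|^2,
\]
where
\[
\theta=\frac n{n+k}-\frac cg-2\eps
=\frac\delta g-\frac k{n+k}-\eps\Bigl(2+\frac{c^2}g\Bigr).
\]
From $\delta\le g\le B$, $2+c^2/g\le2B$ and $\delta\le\eps$, we obtain
\[
\theta^2g(n+k)\le3\delta(n+k)+3Bk+12\eps^2B^3(n+k)\le\tfrac14n+4Bk.
\]
Young's inequality now gives
\[
\theta\,\nabla n\cdot\nabla c
\le\frac{|\nabla n|^2}{2(n+k)}+\theta^2g(n+k)w
\le\frac{|\nabla n|^2}{2(n+k)}+\tfrac14nw+4Bk\,\HH.
\]
Since $|\nabla n|^2/(n+k)=4|\nabla f|^2$, this proves
\eqref{eq:pointwise}.
\end{proof}

We shall integrate \eqref{eq:pointwise} against weights
$\omega=a(t)e^{-b(t)|x-x_0|}$, with $a,b$ positive and $C^1$ on
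$[0,t_1]$. Such a weight belongs to $W^{2,1}(\R^3)$ at each time, and
\begin{equation}\label{eq:weight}
|\nabla\omega|=b\,\omega,\qquad
\Delta\omega=\Bigl(b^2-\frac{2b}{|x-x_0|}\Bigr)\omega.
\end{equation}
Set
\[
E(t)=\int\HH\omega,\qquad D(t)=\int|\nabla f|^2\omega.
\]
By Lemma~\ref{lem:local} and $g\ge\delta$, the function $E$ is
continuous on $[0,t_1]$ and $C^1$ on $(0,t_1]$, and we may integrate by
parts. Using $\diver u=0$, we find
\begin{equation}\label{eq:weighted}
\begin{aligned}
E'+2D+\int\bigl(\tfrac12nw+\eps cn^2\bigr)\omega
&\le\int\HH(\omega_t+\Delta\omega)+b\int|J|\omega\\
&\quad+\bigl(4Bk+b\|u\|_\infty\bigr)E+\eps^{-1}a\|\nabla u\|_2^2.
\end{aligned}
\end{equation}

\subsection{An a priori estimate for the velocity}

\begin{Lem}\label{lem:fluid}
We have $\int_0^{T'}\|u(t)\|_\infty^2\dd t\le C$.
\end{Lem}

\begin{proof}
In \eqref{eq:weighted} take $t_1=T'$, $k=a=1$ and $b$ constant. By
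\eqref{eq:elementary}, $|J|\le2|\nabla c|\HH$. Since $u$ and $\nabla c$
are bounded on $[0,T']\times\R^3$, for all sufficiently small $b$ we
have
\[
E'+2D\le5BE+\eps^{-1}\|\nabla u\|_2^2.
\]
Apply Gronwall's inequality and \eqref{eq:initial}, and let
$b\downarrow0$. This gives
\begin{equation}\label{eq:global}
\int_0^{T'}\|\nabla f\|_2^2\dd t\le C+C\int_0^{T'}\|\nabla u\|_2^2\dd t.
\end{equation}
Because $n=f^2+2f$, we have $\|f\|_2^2\le M$, and the
Gagliardo--Nirenberg inequality yields
\begin{equation}\label{eq:GN}
\|n\|_2\le\|f\|_4^2+2\|f\|_2\le C\bigl(1+\|\nabla f\|_2^{3/2}\bigr).
\end{equation}
The Stokes energy identity, the bound $\|u\|_6\le C\|\nabla u\|_2$ and
mass conservation give
\begin{equation}\label{eq:stokes}
\ddt\|u\|_2^2+\|\nabla u\|_2^2\le C\|n\|_{6/5}^2\le C\|n\|_2^{2/3}.
\end{equation}
By \eqref{eq:global}--\eqref{eq:stokes}, the finite number
$Y=\int_0^{T'}\|n\|_2^{4/3}\dd t$ satisfies $Y\le C+CY^{1/2}$. Thus
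$Y\le C$. Finally, \eqref{eq:mild} and the boundedness of $\PP$ on
$L^2$ imply
\begin{equation}\label{eq:u-sup}
\|u(t)\|_\infty\le\|u_0\|_\infty+C\int_0^t(t-s)^{-3/4}\|n(s)\|_2\dd s.
\end{equation}
By the Hardy--Littlewood--Sobolev inequality
\cite[Chapter~V]{Stein}, convolution with $|t|^{-3/4}$ is bounded from
$L^{4/3}(\R)$ to $L^2(\R)$. The lemma follows.
\end{proof}

\section{Exclusion of concentration}\label{sec:morrey}

\begin{proof}[Proof of Theorem~\ref{thm:morrey}]
Fix $t_1\in[0,T']$, $\sigma\in(0,T]$ and $x_0\in\R^3$. No constant
below depends on these choices. For $0\le t\le t_1$ put
\[
\tau=t_1+\sigma-t\in[\sigma,2T],\qquad
\rho=\frac{|x-x_0|}{\sqrt\tau},\qquad
k=\frac\eps\tau,\qquad \omega=\tau^{-3/4}e^{-\rho}.
\]
We apply \eqref{eq:weighted} with $a=\tau^{-3/4}$ and $b=\tau^{-1/2}$.

\step{Step 1: The weight.}
Since $\frac2\rho+\frac{7\rho}{16}\ge\sqrt{7/2}>\frac{29}{16}$, formula
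\eqref{eq:weight} gives
\begin{equation}\label{eq:super}
\omega_t+\Delta\omega
=\frac1\tau\Bigl(\frac74-\frac2\rho-\frac\rho2\Bigr)\omega
\le-\frac{1+\rho}{16\tau}\,\omega.
\end{equation}

\step{Step 2: The entropy flux.}
Using $|\nabla c|=\sqrt{2gw}$, Young's inequality and
$g\le c+\delta\le B$, we have
\[
\frac{|J|}{\sqrt\tau}\le\frac{nw}2+\frac{gn(\ell+\eps c)^2}\tau
\le\frac{nw}2+\frac{2cn\ell^2}\tau+\frac{2\delta n\ell^2}\tau
+\frac{2\eps B^2}\tau\HH.
\]
The term containing $\delta$ is at most $4\HH$, because $n\ell\le2\HH$
and $\delta\ell/\tau\le\delta n/\eps\le1$ by \eqref{eq:parameters}.

Choose $\Lambda=\Lambda(A)>0$ such that $2\log^2(1+s/\eps)\le\eps s$
for $s\ge\Lambda$. Where $\tau n\ge\Lambda$, we then have
$2\ell^2/\tau\le\eps n$. At every point,
$\ell^2/\tau=k\ell^2/\eps\le4f^2/\eps$ by \eqref{eq:elementary}. Hence
\[
\frac{2cn\ell^2}\tau\le\eps cn^2+Vf^2,\qquad
V:=\frac8\eps\,nc\,\mathbf 1_{\{\tau n<\Lambda\}}.
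\]
Insert these bounds and \eqref{eq:super} into \eqref{eq:weighted}. The
terms $\frac12nw$ and $\eps cn^2$ cancel, and
$4B\eps+2\eps B^2\le\frac1{32}$. We are left with
\begin{equation}\label{eq:E1}
E'+2D+\frac1{32\tau}\int(1+\rho)\HH\omega
\le\int Vf^2\omega+\Bigl(4+\frac{\|u\|_\infty}{\sqrt\tau}\Bigr)E
+CK^2\tau^{-3/4}.
\end{equation}

\step{Step 3: The potential term.}
With $R=256B\Lambda/\eps$ we have $V\le R/(32\tau)$. As $f^2\le\HH$,
\begin{equation}\label{eq:outer}
\int_{\{\rho\ge R\}}Vf^2\omega\le\frac1{32\tau}\int\rho\,\HH\omega.
\end{equation}
For the remaining region, let $m=\|V\|_{L^3(\{\rho<R\})}$ and
$\varphi=f\sqrt\omega$. Then $\|\varphi\|_2\le E^{1/2}$ and
$\|\nabla\varphi\|_2\le D^{1/2}+(E/\tau)^{1/2}$. The inequalities of
H\"older, Sobolev and Young give
\begin{equation}\label{eq:inner}
\begin{aligned}
\int_{\{\rho<R\}}Vf^2\omega
&\le m\|\varphi\|_2\|\varphi\|_6
\le2D+C\bigl(m^2+\tau^{-1/2}m\bigr)E\\
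&\le2D+\Bigl(\frac1{64\tau}+C\tau^{1/2}m^3\Bigr)E.
\end{aligned}
\end{equation}
The last step is $C(y^2+y)\le\frac1{64}+C'y^3$ with $y=\tau^{1/2}m$.

Let $\Gamma=(4\pi\tau)^{-3/2}e^{-\rho^2/4}$ be the backward heat
kernel. Since $V^3\le C\tau^{-2}nc$ and $R$ depends only on $A$,
\begin{equation}\label{eq:m}
\tau^{1/2}m^3\le C\tau^{-3/2}\int_{\{\rho<R\}}nc\le C\int nc\,\Gamma.
\end{equation}
Combining \eqref{eq:E1}--\eqref{eq:m}, we find $C_1=C_1(A)>0$ such that
\begin{equation}\label{eq:E2}
E'\le\Bigl(4-\frac1{64\tau}+\frac{\|u\|_\infty}{\sqrt\tau}
+C_1\int nc\,\Gamma\Bigr)E+CK^2\tau^{-3/4}.
\end{equation}

\step{Step 4: The monotonicity formula.}
Set $q(t)=\int c\,\Gamma$, so that $0\le q\le A$. The signal equation
and $\Gamma_t+\Delta\Gamma=0$ give
\[
q'+\int nc\,\Gamma=\int c\,u\cdot\nabla\Gamma
\le\frac{C\|u\|_\infty}{\sqrt\tau}.
\]
Substitute this into \eqref{eq:E2} and use
$C\tau^{-1/2}\|u\|_\infty\le\frac1{64\tau}+C'\|u\|_\infty^2$. The
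result is
\[
E'+C_1q'E\le C\bigl(1+\|u\|_\infty^2\bigr)E+CK^2\tau^{-3/4},
\]
and multiplication by $e^{C_1q}\in[1,e^{C_1A}]$ gives
\eqref{eq:monotone}. Since $k(0)\ge\eps/(2T)$, estimate
\eqref{eq:initial} shows that
$E(0)\le C(2T)^{3/4}\|\HH(0)\|_\infty\le C$. Moreover
$\int_0^{t_1}\tau^{-3/4}\dd t\le C$. Gronwall's inequality and
Lemma~\ref{lem:fluid} therefore yield $E(t_1)\le CK^2$, that is,
\[
\bigl(W_\sigma*\HH(t_1)\bigr)(x_0)\le CK^2\sigma^{-3/4}.
\]
At $t=t_1$ we have $|\nabla c|\le(2B\HH)^{1/2}$ and, by
\eqref{eq:elementary}, $n\le\HH+2\sigma^{-1/2}\HH^{1/2}$. As
$\|W_\sigma\|_1=8\pi$, the Cauchy--Schwarz inequality gives
\[
\bigl(W_\sigma*|\nabla c(t_1)|\bigr)(x_0)\le CK\sigma^{-3/8},\qquad
\bigl(W_\sigma*n(t_1)\bigr)(x_0)\le CK^2\sigma^{-3/4}+CK\sigma^{-7/8}.
\]
This proves \eqref{eq:morrey}, because $K\ge1$ and $\sigma\le T$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

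\begin{proof}[Proof of Theorem~\ref{thm:main}]
We bound the $X$ norm on $[0,T']$ independently of $T'$. The heat
kernel $G_\sigma$ satisfies
\begin{equation}\label{eq:kernel}
|\nabla G_\sigma|\le C\sigma^{-1/2}W_\sigma.
\end{equation}
We also use the following fact. If $y\ge0$ is continuous on $[0,T']$,
then
\begin{equation}\label{eq:volterra}
y(t)\le C+C\int_0^t(t-s)^{-7/8}y(s)\dd s\ \text{ on }[0,T']
\quad\Longrightarrow\quad y\le C',
\end{equation}
where $C'$ depends only on $C$ and $T$. Indeed, if $\lambda$ is so
large that $C\int_0^\infty s^{-7/8}e^{-\lambda s}\dd s\le\frac12$, then
$\sup_te^{-\lambda t}y(t)\le2C$.

\step{Step 1: The velocity gradient.}
Mass conservation gives $\|W_\sigma*n\|_1=8\pi M$ and
$\|W_\sigma*n\|_\infty\le M\sigma^{-3/2}$. Together with
\eqref{eq:morrey} and \eqref{eq:kernel}, this implies, for
$0<\sigma\le T$,
\[
\|\nabla e^{\sigma\Delta}\PP(nF)\|_2
\le C\sigma^{-1/2}\|W_\sigma*n\|_2
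\le C\sigma^{-1/2}\|W_\sigma*n\|_\infty^{1/2}
\le C\min\{K\sigma^{-15/16},\sigma^{-5/4}\}.
\]
Insert this into the formula for $u$ in \eqref{eq:mild}, and split the
integral at $t-s=\eta$. For every $\eta>0$ we get
\[
K\le1+\|\nabla u_0\|_2+CK\eta^{1/16}+C\eta^{-1/4}.
\]
Since $K$ is finite, a small fixed $\eta$ gives $K\le C$. Thus
$\|u(t)\|_6\le C$ on $[0,T']$, and so
$\|W_\sigma*|u(t)|\|_\infty\le C\|W_\sigma\|_{6/5}\le C\sigma^{-1/4}$.

\step{Step 2: The density.}
By \eqref{eq:mild}, \eqref{eq:kernel}, \eqref{eq:morrey} and Step~1,
\[
\begin{aligned}
\|n(t)\|_\infty
&\le\|n_0\|_\infty+C\int_0^t(t-s)^{-1/2}
\bigl\|W_{t-s}*(|\nabla c|+|u|)(s)\bigr\|_\infty\|n(s)\|_\infty\dd s\\
&\le C+C\int_0^t(t-s)^{-7/8}\|n(s)\|_\infty\dd s.
\end{aligned}
\]
Hence $\|n(t)\|_\infty\le C$ on $[0,T']$ by \eqref{eq:volterra}.

\step{Step 3: Continuation.}
Now $\|n(t)\|_2\le C$, so \eqref{eq:stokes} and \eqref{eq:u-sup} give
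$\|u(t)\|_2+\|u(t)\|_\infty\le C$. The formula for $c$ in
\eqref{eq:mild} then yields
\[
\|\nabla c(t)\|_\infty\le\|\nabla c_0\|_\infty
+C\int_0^t(t-s)^{-1/2}\bigl(1+\|\nabla c(s)\|_\infty\bigr)\dd s,
\]
and \eqref{eq:volterra} bounds $\|\nabla c(t)\|_\infty$. With
\eqref{eq:mass}, we conclude that $\|(n,c,u)(t)\|_X\le C$ for all
$t<\min\{T,T_{\max}\}$. Since $T$ is arbitrary, Lemma~\ref{lem:local}
gives $T_{\max}=\infty$, and \eqref{eq:bound} follows. Uniqueness,
classical regularity and \eqref{eq:mass} are part of the same lemma.
\end{proof}

\appendix
\section{Local well-posedness}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The argument is standard; compare \cite[Appendix~A]{SWY}.

\step{Step 1: Existence, uniqueness and continuation.}
The heat semigroup is a strongly continuous contraction semigroup on
$X$, and
\[
\|\nabla e^{s\Delta}\phi\|_p\le Cs^{-1/2}\|\phi\|_p\quad(p=1,\infty),
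\qquad
\|e^{s\Delta}\PP\phi\|_2+s^{3/4}\|e^{s\Delta}\PP\phi\|_\infty
\le C\|\phi\|_2.
\]
The expressions $n(\nabla c+u)$ and $nc+u\cdot\nabla c$ are bounded
quadratic maps from $X$ to $L^1\cap\BUC$ and to $\BUC$, respectively,
and $nF$ is a bounded linear map from $X$ to $L^2$. Let $t_*\le1$. On
the ball of radius $r$ in $C([0,t_*];X)$, the integral terms in
\eqref{eq:mild} therefore define a map into $C([0,t_*];X)$ that
vanishes at zero and has Lipschitz constant at most
$C(rt_*^{1/2}+t_*^{1/4})$, with $C$ depending only on $\|F\|_\infty$.
Take $r\ge2\|(n_0,c_0,u_0)\|_X$ and choose $t_*$ so that this constant
is at most $\frac12$. The contraction principle gives a solution on
$[0,t_*]$, and the same estimate on successive short intervals gives
uniqueness. Since $t_*$ depends only on $r$ and $\|F\|_\infty$, a
solution that stays bounded in $X$ up to a finite time extends past it.

\step{Step 2: Regularity.}
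Call a function \emph{H\"older} if it is bounded and uniformly H\"older
continuous on $I\times\R^3$ for each compact $I\subset(0,T_{\max})$.
Suppose that $v_t-\Delta v=\phi+\diver\psi$, with $v,\phi,\psi$ bounded
on each such strip. The interior estimates for the heat equation
\cite{LSU,Lieberman} state that
\begin{itemize}
\item[(a)] $v$ is H\"older;
\item[(b)] if $\phi=0$ and $\psi$ is H\"older, then $\nabla v$ is H\"older;
\item[(c)] if $\psi=0$ and $\phi$ is H\"older, then
$v_t,\nabla v,\nabla^2v$ are H\"older.
\end{itemize}
By (a), the functions $n$, $c$ and $\nabla c$ are H\"older. Since $n$
is also locally bounded in time with values in $L^1$, interpolation
shows that $t\mapsto n(t)F$ is H\"older continuous from $I$ to
$C_b^\alpha\cap L^2$ for some $\alpha\in(0,1)$. The singular integral
operator $\PP$ is bounded on this space, so $\PP(nF)$ and $\nabla P$
are H\"older. Now (c) applies to $u$ and then to $c$, and (b) applies
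to $n$. The sources
\[
-(u+\nabla c)\cdot\nabla n-n\Delta c\qquad\text{and}\qquad
-\nabla(nc+u\cdot\nabla c)
\]
in the heat equations for $n$ and $\nabla c$ are then H\"older, so (c)
applies to these two functions as well.

Moreover, $u_0\in H^1$ and $\PP(nF)\in C([0,T'];L^2)$ for
$T'<T_{\max}$. The $L^2$ theory of the heat equation gives
$u\in C([0,T'];H^1)\cap H^1(0,T';L^2)$, which also justifies the
energy identity used in \eqref{eq:stokes}.

\step{Step 3: Mass and signs.}
Integrating the first formula in \eqref{eq:mild} gives $\int n(t)=M$.
By Kato's inequality,
\[
\partial_t|n|-\Delta|n|+\diver\bigl(|n|(u+\nabla c)\bigr)\le0
\]
in distributions. Test with a cutoff $\chi(x/r)$ and let $r\to\infty$.
As $n\in C([0,T'];L^1)$ and $u+\nabla c$ is bounded, we get
$\|n(t)\|_1\le M=\int n(t)$, so $n\ge0$. The maximum principle for the
bounded solution $c$ of $c_t-\Delta c+u\cdot\nabla c+nc=0$ then gives
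$0\le c\le A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg,
\emph{Partial regularity of suitable weak solutions of the
Navier--Stokes equations}, Comm. Pure Appl. Math. \textbf{35} (1982),
771--831.

\bibitem{CKL} M.~Chae, K.~Kang and J.~Lee,
\emph{Global existence and temporal decay in Keller--Segel models
coupled to fluid equations}, Comm. Partial Differential Equations
\textbf{39} (2014), 1205--1235.

\bibitem{CLW} X.~Chen, S.~Li and W.~Wang,
\emph{Partial regularity of solutions to the 3D
chemotaxis--Navier--Stokes equations at the first blow-up time}
(2025), cited after \cite{SWY}.

\bibitem{DLM} R.~Duan, A.~Lorz and P.~Markowich,
\emph{Global solutions to the coupled chemotaxis-fluid equations},
Comm. Partial Differential Equations \textbf{35} (2010), 1635--1673.

\bibitem{JWZ} J.~Jiang, H.~Wu and S.~Zheng,
\emph{Blow-up for a three dimensional Keller--Segel model with
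consumption of chemoattractant}, J. Differential Equations
\textbf{264} (2018), 5432--5464.

\bibitem{KLW} K.~Kang, J.~Lee and M.~Winkler,
\emph{Global weak solutions to a chemotaxis-Navier--Stokes system in
$\R^3$}, Discrete Contin. Dyn. Syst. \textbf{42} (2022), 5201--5222.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and
N.~N. Ural'tseva, \emph{Linear and quasi-linear equations of parabolic
type}, American Mathematical Society, 1968.

\bibitem{LW} J.~Lankeit and M.~Winkler,
\emph{Depleting the signal: analysis of chemotaxis-consumption
models---a survey}, Stud. Appl. Math. \textbf{151} (2023), 1197--1229.

\bibitem{Lieberman} G.~M. Lieberman,
\emph{Second order parabolic differential equations},
World Scientific, 1996.

\bibitem{SWY} F.~Shi, W.~Wang and G.~Yang,
\emph{Global regularity for the chemotaxis--Stokes system with signal
consumption in $\R^3$}, arXiv:2609.35204 (2026).

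\bibitem{SWY2} F.~Shi, W.~Wang and G.~Yang,
\emph{Global classical solutions for chemotaxis with signal consumption
in bounded domains of arbitrary dimension}, arXiv:2612.03707 (2026).

\bibitem{Stein} E.~M. Stein,
\emph{Singular integrals and differentiability properties of
functions}, Princeton University Press, 1970.

\bibitem{Struwe} M.~Struwe,
\emph{On the evolution of harmonic maps in higher dimensions},
J. Differential Geom. \textbf{28} (1988), 485--502.

\bibitem{Tao} Y.~Tao,
\emph{Boundedness in a chemotaxis model with oxygen consumption by
bacteria}, J. Math. Anal. Appl. \textbf{381} (2011), 521--529.

\bibitem{TW} Y.~Tao and M.~Winkler,
\emph{Eventual smoothness and stabilization of large-data solutions in
a three-dimensional chemotaxis system with consumption of
chemoattractant}, J. Differential Equations \textbf{252} (2012),
2520--2543.

\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski,
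C.~W. Wolgemuth, J.~O. Kessler and R.~E. Goldstein,
\emph{Bacterial swimming and oxygen transport near contact lines},
Proc. Natl. Acad. Sci. USA \textbf{102} (2005), 2277--2282.

\bibitem{Winkler2012} M.~Winkler,
\emph{Global large-data solutions in a chemotaxis-(Navier--)Stokes
system modeling cellular swimming in fluid drops},
Comm. Partial Differential Equations \textbf{37} (2012), 319--351.

\bibitem{Winkler2017} M.~Winkler,
\emph{How far do chemotaxis-driven forces influence regularity in the
Navier--Stokes system?}, Trans. Amer. Math. Soc. \textbf{369} (2017),
3067--3125.

\end{thebibliography}
\end{document}
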